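\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\A}{{\cal A}}
\newcommand{\OO}{\Omega^{1}\otimes_{\cal A}\Omega^{1}}

\begin{document}

\begin{center}
{\Large\bf On the existence and uniqueness\\[2pt] of linear connections on $GL_q(n)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

A short proof is given of the theorem of Georgelin, Madore, Masson and Mourad that each generalized permutation on $GL_q(n)$ has exactly one linear connection. A single entry of the commutation relations, together with covariance, fixes the way the quantum determinant commutes with 1-forms. The Leibniz rules can then be solved for the connection. Neither the Yang--Baxter equation, the Hecke condition, the quantum trace nor the $q$-antisymmetrizer enters the argument, which holds whenever $q^2\neq1$.

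\section{Introduction}

The quantum group $GL_q(n)$ \cite{frt} carries a differential calculus which is bicovariant in the sense of Woronowicz \cite{wor} and deforms the usual one \cite{mal,sud,swz}. Its 1-forms do not commute with functions, so a linear connection must obey two Leibniz rules, the second of which involves a generalized permutation $\sigma$ \cite{dm,mou}. Georgelin, Madore, Masson and Mourad \cite[Theorem 5.6]{gmmm} discovered that every $\sigma$ has precisely one linear connection. This connection has no torsion, and it is bicovariant for the generalized permutations which they construct.

Their proof, the simplest we know of, takes two identities from the literature. Existence rests on the fact that $d$ is the commutator with the quantum trace of the Maurer--Cartan form. This is derived in \cite{swz,zum} from partial-trace formulas for the $R$-matrix and from the Hecke condition. Uniqueness rests on the relation $\omega c=q^{-2}c\,\omega$ between 1-forms and the quantum determinant $c$. Behind this relation is the identity which carries the $q$-antisymmetric tensor through a product of $n$ $R$-matrices \cite{swz,fp}.

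Our purpose is to prove the theorem without either computation. The observation which allows this is that $dT^1_1$ commutes with every generator up to a power of $q$. It therefore commutes with {\it each monomial} of $c$ up to the same factor $q^2$, and nothing has to cancel. The coactions carry this relation to all the $dT^i_j$. Differentiating it gives the connection in closed form.

The use of $c$ to obtain uniqueness, and the formula for the connection, are due to \cite{gmmm}; for that formula on a general inner calculus see \cite{dmmm} and \cite[Theorem 2.1]{maj}. The construction of an inner form from an element such as $c$ is found in Chu, Ho and Zumino \cite[\S4.3.1]{chz}. Testing a covariant identity on an extremal vector is a familiar device of representation theory. What we add is the reduction of the whole theorem to one matrix entry. Every step of it is proved below.

Section 2 recalls the definition of the quantum group and of its calculus. In Section 3 the Leibniz rules are solved on any algebra with a suitable central element. In Section 4 the determinant is shown to be such an element, and the theorem follows. Section 5 is a brief conclusion.

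\section{The quantum group and its differential calculus}

Let $n\geq1$, let $q$ be a non-zero complex number with $q^2\neq1$, and put $\lambda=q-q^{-1}$. As in \cite{gmmm}, $R$ is the symmetric $n^2\times n^2$ matrix
\begin{equation}\label{R}
R=q\sum_iE_{ii}\otimes E_{ii}+\sum_{i\neq j}E_{ij}\otimes E_{ji}
+\lambda\sum_{i<j}E_{ii}\otimes E_{jj}.
\end{equation}
The Hopf algebra $\A$ of functions on $GL_q(n)$ has generators $T^i_j$, subject to $RT_1T_2=T_1T_2R$, and a central generator inverse to the quantum determinant
\begin{equation}\label{det}
c=\sum_{p\in S_n}(-q)^{l(p)}\,T^1_{p(1)}T^2_{p(2)}\cdots T^n_{p(n)}.
\end{equation}
Here $l(p)$ is the number of inversions of $p$. We use only the following facts, which belong to the construction of $\A$ and do not involve differential forms \cite{frt}, \cite[\S9.2]{ks}: the $T^i_j$ are linearly independent, $c$ is central and invertible, and
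\[
\Delta T^i_j=\sum_kT^i_k\otimes T^k_j,\qquad \Delta c=c\otimes c .
\]

The calculus $(\Omega,d)$ is that of \cite{gmmm}. Its bimodule $\Omega^1$ is generated as a left module by the $dT^i_j$, with the commutation relations
\begin{equation}\label{rel}
T_1\,dT_2=R\,dT_1\,T_2\,R .
\end{equation}
In components, $T_1dT_2$ and $dT_1T_2$ have the entries $T^i_j\,dT^k_l$ and $dT^i_j\,T^k_l$ in row $(i,k)$ and column $(j,l)$. Bicovariance means that $\Delta$ extends to coactions $\Delta_L:\Omega^1\to\A\otimes\Omega^1$ and $\Delta_R:\Omega^1\to\Omega^1\otimes\A$, which respect products with elements of $\A$ on both sides and satisfy
\begin{equation}\label{coact}
\Delta_L\,d=(1\otimes d)\Delta,\qquad \Delta_R\,d=(d\otimes1)\Delta .
\end{equation}
They extend multiplicatively to $\OO$. A map is called bicovariant if it intertwines both coactions.

\section{Linear connections and central elements}

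In this section $\A$ is any unital complex algebra with a differential calculus $(\Omega,d)$. We write $\pi(\omega\otimes\omega')=\omega\wedge\omega'$ for the product, which maps $\OO$ onto $\Omega^2$.

\bigskip\noindent
{\bf Definition 3.1} \cite{mou,gmmm}{\bf :}
{\it Let $\sigma$ be a bimodule endomorphism of $\OO$. A linear connection for $\sigma$ is a linear map $\nabla:\Omega^1\to\OO$ such that
\begin{equation}\label{leib}
\nabla(a\omega)=da\otimes\omega+a\nabla\omega,\qquad
\nabla(\omega a)=(\nabla\omega)a+\sigma(\omega\otimes da)
\end{equation}
for all $a\in\A$ and $\omega\in\Omega^1$. Its torsion is $d-\pi\circ\nabla$. One calls $\sigma$ a generalized permutation if it is invertible and $\pi\circ\sigma=-\pi$.}

\bigskip\noindent
{\bf Proposition 3.2:}
{\it Suppose that a central invertible element $c\in\A$ and a number $\mu\neq0,1$ satisfy
\begin{equation}\label{hyp}
\omega c=\mu\,c\,\omega\qquad\text{for all }\omega\in\Omega^1,
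\end{equation}
and put $\theta=(\mu-1)^{-1}c^{-1}dc$. Then:

1- $\theta$ is the only 1-form such that $da=\theta a-a\theta$ for all $a\in\A$.

2- Every $\sigma$ has exactly one linear connection, namely
\begin{equation}\label{conn}
\nabla\omega=\theta\otimes\omega-\sigma(\omega\otimes\theta).
\end{equation}

3- If $\pi\circ\sigma=-\pi$, its torsion vanishes.}

\medskip\noindent
{\it Proof.} We have $dc=(\mu-1)c\theta$. By (\ref{hyp}), moving $c$ from the right to the left of an element of $\OO$ or of $\Omega^2$ produces a factor $\mu^2$.

1- Applying $d$ to $ac=ca$ gives $\mu c\,da+a\,dc=dc\,a+c\,da$. Dividing by $(\mu-1)c$ gives $da=\theta a-a\theta$. Any other such form $\theta'$ satisfies $dc=\theta'c-c\theta'=(\mu-1)c\theta'$, so $\theta'=\theta$.

2- Applying a linear connection to (\ref{hyp}) gives
\[
\mu^2c\,\nabla\omega+\mu(\mu-1)c\,\sigma(\omega\otimes\theta)
=\mu(\mu-1)c\,\theta\otimes\omega+\mu c\,\nabla\omega .
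\]
After division by $\mu(\mu-1)c$ this is (\ref{conn}). Conversely, the map (\ref{conn}) obeys (\ref{leib}) by point 1, because
\[
\nabla(a\omega)-a\nabla\omega=(\theta a-a\theta)\otimes\omega,\qquad
\nabla(\omega a)-(\nabla\omega)a=\sigma\big(\omega\otimes(\theta a-a\theta)\big).
\]

3- Applying $d$ to (\ref{hyp}) gives in the same way
\[
\mu^2c\,d\omega-\mu(\mu-1)c\,\omega\wedge\theta
=\mu(\mu-1)c\,\theta\wedge\omega+\mu c\,d\omega .
\]
Hence $d\omega=\theta\wedge\omega+\omega\wedge\theta$, which equals $\pi(\nabla\omega)$ when $\pi\circ\sigma=-\pi$. $\clubsuit$

\section{The linear connection on $GL_q(n)$}

We return to the algebra and the calculus of Section 2.

\bigskip\noindent
{\bf Lemma 4.1:}
{\it The quantum determinant satisfies (\ref{hyp}) with $\mu=q^{-2}$.}

\medskip\noindent
{\it Proof.} No index is smaller than 1, so the last sum in (\ref{R}) contributes nothing to column $(j,1)$ of $R$. The only non-zero entry of that column is $q^{\delta_{j1}}$, in row $(1,j)$. By symmetry, the only non-zero entry of row $(i,1)$ is $q^{\delta_{i1}}$, in column $(1,i)$. The entry of (\ref{rel}) in row $(i,1)$ and column $(j,1)$ is therefore
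\begin{equation}\label{corner}
T^i_j\,dT^1_1=q^{\delta_{i1}+\delta_{j1}}\,dT^1_1\,T^i_j .
\end{equation}
In each monomial of (\ref{det}) the index 1 occurs once above and once below. Thus, if we put
\[
Y^i_j=c\,dT^i_j-q^2\,dT^i_j\,c,
\]
then $Y^1_1=0$. Since $c$ is central and $\Delta c=c\otimes c$, equation (\ref{coact}) gives
\[
\Delta_LY^1_1=\sum_kcT^1_k\otimes Y^k_1,\qquad
\Delta_RY^k_1=\sum_lY^k_l\otimes cT^l_1 .
\]
The $cT^i_j$ are linearly independent. So the first equation gives $Y^k_1=0$ for all $k$, and then the second gives $Y^k_l=0$ for all $k,l$. As $c$ is central and the $dT^k_l$ generate $\Omega^1$, the Lemma follows. $\clubsuit$

\bigskip\noindent
{\bf Theorem 4.2:}
{\it Let $q^2\neq1$. Each generalized permutation $\sigma$ on $GL_q(n)$ has exactly one linear connection, namely
\begin{equation}\label{main}
\nabla\omega=\theta\otimes\omega-\sigma(\omega\otimes\theta),\qquad
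\theta=-\frac{q}{\lambda}\,c^{-1}dc .
\end{equation}
It is torsion-free, and it is bicovariant if $\sigma$ is.}

\medskip\noindent
{\it Proof.} Everything except bicovariance is Proposition 3.2, which applies by Lemma 4.1. From $\Delta c=c\otimes c$ we get $\Delta_L\theta=1\otimes\theta$ and $\Delta_R\theta=\theta\otimes1$. The maps $\omega\mapsto\theta\otimes\omega$ and $\omega\mapsto\omega\otimes\theta$ are therefore bicovariant, and so is (\ref{main}) when $\sigma$ is. $\clubsuit$

\bigskip\noindent
{\bf Remarks:}

1- The connection of \cite{gmmm} is written with a quantum trace $\theta$ whose commutator is $d$. By point 1 of Proposition 3.2 that form equals ours, so (\ref{main}) is exactly their formula.

2- The two-parameter family of \cite{gmmm} has the form
\[
\sigma(dT_1\otimes dT_2)=\sum_{i,j=0,1}\alpha_{ij}\,R^i\,(dT_1\otimes dT_2)\,R^j .
\]
The coactions multiply the matrix of generators $dT_1\otimes dT_2$ on the left or on the right by $T_1T_2$, which commutes with $R$. These $\sigma$, and hence their connections, are therefore bicovariant.

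3- The theorem is announced in \cite{gmmm} for generic $q$. No root of unity other than $\pm1$ has to be excluded; for this calculus that is also true of the original argument.

4- The same proof covers the companion calculus of \cite{swz}, in which $R^{-1}$ replaces $R$ in (\ref{rel}). Column $(j,n)$ of $R^{-1}$ has the single non-zero entry $q^{-\delta_{jn}}$, in row $(n,j)$. Hence $T^i_j\,dT^n_n=q^{-\delta_{in}-\delta_{jn}}\,dT^n_n\,T^i_j$, and (\ref{hyp}) holds with $\mu=q^2$.

\section{Conclusion}

The existence and uniqueness of the linear connection on $GL_q(n)$, the vanishing of its torsion and its bicovariance all follow from the single relation (\ref{corner}) and covariance. The $R$-matrix is used only to read off that relation, and the coefficients $(-q)^{l(p)}$ of the determinant are never manipulated. The form $\theta$ need not be known beforehand, since it appears when the Leibniz rules are solved. The solution requires one division by $q^{-2}-1$, which is why the uniqueness does not persist in the commutative case.

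\begin{thebibliography}{99}

\bibitem{chz} Chu C.-S., Ho P.-M., Zumino B., {\it Some complex quantum manifolds and their geometry}, hep-th/9608188.

\bibitem{dmmm} Dubois-Violette M., Madore J., Masson T., Mourad J., {\it On curvature in noncommutative geometry}, q-alg/9512004.

\bibitem{dm} Dubois-Violette M., Michor P.W., {\it Connections on central bimodules}, q-alg/9503020.

\bibitem{fp} Faddeev L.D., Pyatov P.N., {\it The differential calculus on quantum linear groups}, hep-th/9402070.

\bibitem{frt} Faddeev L.D., Reshetikhin N.Yu., Takhtajan L.A., Leningrad Math. J. 1 (1990) 193.

\bibitem{gmmm} Georgelin Y., Madore J., Masson T., Mourad J., {\it On the non-commutative Riemannian geometry of $GL_q(n)$}, q-alg/9507002.

\bibitem{ks} Klimyk A., Schm\"udgen K., {\it Quantum groups and their representations}, Springer (1997).

\bibitem{maj} Majid S., {\it Noncommutative Riemannian geometry on graphs}, arXiv:1011.5898.

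\bibitem{mal} Maltsiniotis G., C. R. Acad. Sci. Paris 311 (1990) 831.

\bibitem{mou} Mourad J., Class. Quant. Grav. 12 (1995) 965.

\bibitem{swz} Schupp P., Watts P., Zumino B., Lett. Math. Phys. 25 (1992) 139, hep-th/9206029.

\bibitem{sud} Sudbery A., Phys. Lett. B284 (1992) 61.

\bibitem{wor} Woronowicz S.L., Commun. Math. Phys. 122 (1989) 125.

\bibitem{zum} Zumino B., {\it Differential calculus on quantum spaces and quantum groups}, hep-th/9212093.

\end{thebibliography}
\end{document}
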